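\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cO}{{\cal O}}
\newcommand{\cR}{{\cal R}}

\title{Third order QCD corrections to inclusive semitauonic\\
$b\to X_c\tau\bar\nu_\tau$ decays from light-lepton moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rate for $b\to X_c\tau\bar\nu_\tau$ is known through $\cO(\alpha_s^2)$.
We determine the next coefficient without computing new multi-loop diagrams.
We show, to all orders in $\alpha_s$, that the semitauonic rate is a weighted
integral of the light-lepton $q^2$ spectrum plus a remainder of second order in
$(m_b-m_c)/(m_b+m_c)$, and we derive the form of this remainder.
Combining this relation with the known third order $q^2$ moments, we obtain a
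relative correction $(-186\pm3)(\alpha_s/\pi)^3$ to the rate, and
$(-6.3\pm3.0)(\alpha_s/\pi)^3$ to the ratio of the $\tau$ and electron rates,
for pole masses $m_b=4.6$~GeV and $m_c=1.15$~GeV. A few percent of the first
coefficient comes from terms that are evaluated approximately, and the quoted
errors are estimates.
\end{abstract}

\section{Introduction}

The inclusive decay $B\to X_c\tau\bar\nu_\tau$ tests lepton universality
without reference to hadronic form factors. It has been measured at LEP and, more
recently, by Belle~II \cite{belle}. Its rate also enters predictions for $B$-meson
lifetimes \cite{life}. In the heavy quark expansion the leading term is the
decay rate of a free $b$ quark, so an accurate prediction requires high orders of
perturbation theory. Power corrections are discussed in Ref.~\cite{power} and
will not be considered here.

The $\cO(\alpha_s)$ and $\cO(\alpha_s^2\beta_0)$ corrections can be found in
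Refs.~\cite{nlo,blm}. Biswas and Melnikov \cite{BM} computed the complete
$\cO(\alpha_s^2)$ correction and observed that QCD effects nearly cancel in the ratio
\be
\cR=\frac{\Gamma(b\to X_c\tau\bar\nu_\tau)}{\Gamma(b\to X_ce\bar\nu_e)} .
\ee
Fael and Herren \cite{FH} confirmed their result and obtained the $q^2$ spectrum
analytically at the same order. For massless leptons one more order is available.
Fael, Sch\"onwald and Steinhauser computed the $\cO(\alpha_s^3)$ corrections to the
rate \cite{FSS1} and to several moments \cite{FSS2}. Third order structure
functions are also known for a massless final quark \cite{chen}. To our knowledge,
there is no third order result in which both the charm quark and the lepton are
massive. The difficulty is that a massive lepton couples to the divergence of the
quark current, which does not contribute to the observables of Refs.~\cite{FSS1,FSS2}.

This paper has two aims. The first is to relate that additional contribution to
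the light-lepton spectrum, to all orders in $\alpha_s$. We find that its ratio
to the spectrum is renormalized by a single number, the ratio of the vector and
axial zero-recoil form factors, up to a remainder. The remainder is of second order in
$x=(m_b-m_c)/(m_b+m_c)$ and vanishes at both ends of the spectrum. At $\cO(x^2)$ it is
described by two constants and two spectral functions. It also follows
that all QCD corrections to $\cR$ are $\cO(x^2)$. In this sense the cancellation
seen in Ref.~\cite{BM} holds in every order.

The second aim is to use this relation to find the $\cO(\alpha_s^3)$ correction to the
semitauonic rate. The main term is evaluated at the physical value of $x$, and only
the small remainder is expanded. Along the way we extract the $\cO(\alpha_s^3)$ term
of the spectral function for spin-flip radiation off a heavy quark.

Several ingredients are taken from earlier work. Splitting a semitauonic rate into
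a part fixed by the light-lepton spectrum and a part that needs a ratio of form
factors is a familiar step for exclusive decays \cite{excl}. The small-velocity
expansion is due to Shifman and Voloshin \cite{SV}, and our treatment of inelastic
transitions follows Refs.~\cite{BSUV,CMU}. Heavy-to-heavy currents in the large-$\beta_0$
limit were studied in Ref.~\cite{NS}.

Section~\ref{sec:tech} contains the derivation. In Section~\ref{sec:res} we collect
the third order input, test the method at lower orders and give the new results.
Section~\ref{sec:con} is a summary.

\section{Technical details}
\label{sec:tech}

We first separate the part of the rate that is fixed by the light-lepton spectrum.
We then study virtual and real corrections to what is left. Quark masses are pole
masses, and
\be
m=\frac{m_b+m_c}{2},\quad \Delta=m_b-m_c,\quad x=\frac{\Delta}{2m},\quad
\delta=\frac{\Delta}{m_b},\quad t=\frac{q^2}{\Delta^2},\quad y=\frac{m_l^2}{\Delta^2},
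\ee
where $q$ is the momentum of the lepton pair. Expansions in $x$ are taken at fixed $t$
and $y$, order by order in $\alpha_s$. The symbol $\cO(x^n)$ allows for powers of $\ln x$.

\subsection{Decomposition of the rate}

After integration over the lepton angles, the leptonic tensor is proportional to
$w_T\,(q^\mu q^\nu-q^2g^{\mu\nu})+w_L\,q^\mu q^\nu$, with
\be
w_T=\theta(t-y)\Big(1-\frac yt\Big)^2\Big(1+\frac{y}{2t}\Big),\qquad
w_L=\theta(t-y)\Big(1-\frac yt\Big)^2\,\frac{3y}{2t}.
\ee
We contract the two structures with the spin-averaged hadronic tensor and integrate
with the measure $|\bs q|\,{\rm d}q_0$. This defines two functions $T(t)$ and $L(t)$
that do not depend on the lepton mass:
\be
\frac{{\rm d}\Gamma}{{\rm d}t}=8\Gamma_0\,\delta^5\Big(1-\frac\delta2\Big)^3
\big[w_TT+w_LL\big],\qquad \Gamma_0=\frac{G_F^2|V_{cb}|^2m_b^5}{192\pi^3}.
\ee
Thus $T$ is the light-lepton spectrum. At tree level $T=\phi\,(T_V+T_A)$ and
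$L=\phi\,(L_V+L_A)$, where $\phi=\sqrt{(1-t)(1-x^2t)}$ and
\be
T_V=(1-t)(1+2x^2t),\quad T_A=(1-x^2t)(1+2t),\quad L_V=1-x^2t,\quad L_A=1-t .
\ee

Let $\eta_V$ and $\eta_A$ be the zero-recoil form factors of the vector and axial
currents. We define
\be
\zeta=1+\varepsilon=\frac{\eta_V^2}{\eta_A^2},\qquad
\lambda(t)=\frac{\zeta L_V+L_A}{\zeta T_V+T_A},\qquad D=L-\lambda T .
\ee
With $\langle f\rangle=\int_0^1 fT\,{\rm d}t/\int_0^1T\,{\rm d}t$, we then have the identity
\be
\cR=\langle W\rangle+\frac{\int_0^1w_LD\,{\rm d}t}{\int_0^1T\,{\rm d}t},
\qquad W=w_T+\lambda w_L .
\label{master}
\ee
A correction that multiplies $T$ and $L$ by a common function of $t$ generates no
remainder $D$, however large it is. The rest of this Section shows what does contribute to $D$.

\subsection{Virtual corrections}

With $P=(p_b+p_c)/2$, the on-shell vertices of the two currents are, up to an overall sign,
\be
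\bar u_c\Big[C_1\gamma^\mu+C_2\frac{P^\mu}{m}+C_3\frac{q^\mu}{2m}\Big]u_b,\qquad
\bar u_c\gamma_5\Big[C^5_1\gamma^\mu+C^5_2\frac{P^\mu}{m}+C^5_3\frac{q^\mu}{2m}\Big]u_b .
\ee
The helicity form factors are
\be
\begin{aligned}
f_\perp&=C_1,& f_+&=C_1+(1-x^2t)C_2,& f_0&=C_1+C_2+xt\,C_3,\\
g_\perp&=C_1^5,& g_+&=C^5_1+x(1-t)C^5_2,& g_0&=C^5_1+xC^5_2+x^2t\,C^5_3 .
\end{aligned}
\label{hel}
\ee
In terms of them,
\be
\begin{aligned}
T_{\rm virt}&=\phi\big[(1-t)(f_+^2+2x^2tf_\perp^2)+(1-x^2t)(g_+^2+2tg_\perp^2)\big],\\
L_{\rm virt}&=\phi\big[(1-x^2t)f_0^2+(1-t)g_0^2\big].
\end{aligned}
\label{el}
\ee

We use three standard properties that hold in every order. First, in dimensional
regularization the non-singlet form factors have Taylor expansions in $x$ and in
$q^2/m^2=4x^2t$. Second, hermiticity, time reversal and the relabeling
$b\leftrightarrow c$ make $C_3$ and $C_2^5$ odd in $x$ and the other four
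coefficients even, if the coupling is renormalized at the scale $m$. Third,
infrared divergences form a factor common to all form factors, so their ratios are finite.

At $x=0$ we have $f_0=f_+=1$, $g_0=g_+=g_\perp\equiv\eta$ and $f_\perp\equiv G_M$.
Here $\eta$ is the axial charge and $G_M$ the magnetic moment of a heavy quark.
At $t=1$ we have $f_0=\eta_V$ and $g_\perp=\eta_A$. Together with Eq.~(\ref{hel}),
these facts imply, up to $\cO(x^4)$,
\be
\begin{aligned}
f_0/g_\perp&=\sqrt\zeta\,\big[1-s_1x^2(1-t)\big],& f_+/f_0&=1+s_2x^2t,\\
g_+/g_\perp&=1+s_3x^2(1-t),& g_0/g_\perp&=1+x^2(s_3+s_4t).
\end{aligned}
\label{slopes}
\ee
The $s_i$ are finite power series in $\alpha_s(m)$. Equation~(\ref{el}) becomes
\be
\begin{aligned}
\frac{L_{\rm virt}}{\phi g_\perp^2}&=\zeta L_V+L_A+2x^2(1-t)\big[s_3-\zeta s_1+s_4t\big],\\
\frac{T_{\rm virt}}{\phi g_\perp^2}&=\zeta T_V+T_A
+2x^2(1-t)\big[s_3-\zeta s_1+\zeta t\,(s_1+s_2+G_M^2-1)\big].
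\end{aligned}
\ee
The leading terms cancel in $D$. In the others we may set $x=0$ in $g_\perp$, $\zeta$
and $\lambda$. Then $g_\perp^2=\eta^2=1/\zeta$ and
$(1+\zeta)(1-\lambda)=t\,[1+(2-\zeta)\lambda]$. We obtain
\be
D_{\rm virt}=2x^2\phi\,t(1-t)\,\big(k_L-\lambda k_T\big)+\cO(x^4),
\label{Dv}
\ee
with two infrared finite constants,
\be
k_L=\eta^2(s_4+n),\qquad k_T=s_1+s_2+G_M^2-1-\eta^2(2-\zeta)\,n,\qquad
n=\frac{s_3-\zeta s_1}{1+\zeta}.
\label{kexact}
\ee

\subsection{Real emission corrections}

Let the charm quark be accompanied by any number of light partons, of total
energy $\omega=z\Delta$. At leading order in $x$,
\be
q_0=(1-z)\Delta,\qquad |\bs q|=p\Delta,\qquad p=\sqrt{(1-z)^2-t},\qquad 0<z<1-\sqrt t .
\ee
Since $\omega\ll m$, heavy quark effective theory applies. The heavy quark has
position $\bs X$, velocity $\dot{\bs X}$ and spin $\bs\sigma/2$, and the currents are
\be
(V^0,\bs V)=(1,\dot{\bs X})\,e^{-i\bs q\cdot\bs X},\qquad
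(A^0,\bs A)=\eta\,(\bs\sigma\cdot\dot{\bs X},\bs\sigma)\,e^{-i\bs q\cdot\bs X}.
\label{cur}
\ee
The coefficients of the velocity terms are fixed to all orders by reparametrization
invariance \cite{LM}.

For $m\to\infty$ both $\bs X$ and $\bs\sigma$ are conserved. Their matrix elements
$\bs X_{n0}$ and $\bs\sigma_{n0}$ between the quark and an excited state $n$ are
therefore $\cO(1/m)$. Equation~(\ref{cur}) omits total derivatives with $1/m$ coefficients,
terms proportional to $1/m_c-1/m_b$, and operators of higher dimension. All of these
affect inelastic amplitudes only at $\cO(1/m^2)$. Using
$\dot{\bs X}_{n0}=i\omega\bs X_{n0}$, we find
\be
\begin{aligned}
V^0_{n0}&=-i\bs q\cdot\bs X_{n0},&\bs V_{n0}&=i\omega\bs X_{n0},\\
A^0_{n0}&=i\eta\,\omega\,\bs\sigma\cdot\bs X_{n0},&
\bs A_{n0}&=\eta\,\big(\bs\sigma_{n0}-i\bs\sigma\;\bs q\cdot\bs X_{n0}\big).
\end{aligned}
\label{amp}
\ee
Parity forbids interference between $\bs X_{n0}$ and $\bs\sigma_{n0}$. By rotational
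invariance, the sum over states then involves just two functions, which we normalize as
\be
\frac13\sum_n|\bs X_{n0}|^2\delta(\omega-\omega_n)=\frac{2C_F}{3m^2\omega}E(\omega),\qquad
\frac13\sum_n|\bs\sigma_{n0}|^2\delta(\omega-\omega_n)=\frac{4C_F\,\omega}{3m^2}B(\omega).
\ee
At lowest order $E=B=\alpha_s/\pi$. The function $\pi E$ is the dipole coupling of
Ref.~\cite{CMU}. Squaring Eq.~(\ref{amp}) and contracting with the two leptonic
structures gives
\be
\begin{aligned}
T_{\rm real}&=\frac83C_Fx^2\!\int\!\frac{{\rm d}z}{z}\,p\,
\Big\{p^2(T_V+\eta^2T_A)E+z^2\big[(3t+2\eta^2p^2)E+2\eta^2(p^2+3t)B\big]\Big\},\\
L_{\rm real}&=\frac83C_Fx^2\!\int\!\frac{{\rm d}z}{z}\,p\,
\Big\{p^2(L_V+\eta^2L_A)E+\eta^2z^2\big[(3t+2p^2)E+2p^2B\big]\Big\},
\end{aligned}
\label{real}
\ee
up to $\cO(x^3)$. The first term in each line is the eikonal one. Its divergence at
$z=0$ cancels that of $g_\perp^2$, and it drops out of $L-\lambda T$. Hence
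\be
D_{\rm real}=\frac83C_Fx^2\eta^2\sqrt{1-x^2t}\int\limits_0^{1-\sqrt t}\!{\rm d}z\;zp\,
\Big\{2(1-\lambda)p^2(E+B)+3t\big[(1-\lambda\zeta)E-2\lambda B\big]\Big\}+\cO(x^3).
\label{Dr}
\ee
We have restored the factor $\sqrt{1-x^2t}$ of the tree-level phase space, which
makes no difference at this order.

Equations~(\ref{master}), (\ref{Dv}) and (\ref{Dr}) are the all-order relation
announced in the Introduction. They have a simple consequence. We have shown that
$T=\phi\,(T_V+\eta^2T_A)+\cO(x^2)$, and similarly for $L$. At $x=0$ and $t>y$,
\be
\phi\,\big[w_T(3T_V-T_A)+w_L(3L_V-L_A)\big]
=2\frac{\rm d}{{\rm d}t}\frac{(1-t)^{3/2}(t-y)^3}{t^2}.
\ee
The right-hand side integrates to zero, so the axial rate is three times the vector
rate for every lepton mass. Therefore, to all orders in $\alpha_s$,
\be
\Gamma=\Gamma_{\rm tree}\Big[\frac{1+3\eta^2}{4}+\cO(x^2)\Big],\qquad
\cR=\cR_{\rm tree}\big[1+\cO(x^2)\big].
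\label{lead}
\ee

\subsection{The constants $k_L$ and $k_T$}
\label{sec:k}

We now compute $k_{L,T}$ at one loop and in the large-$\beta_0$ limit. Both follow
from the one-loop vertex with a gluon propagator $(-k^2)^{-1-u}$, where $u$ is the Borel
parameter. The axial vertex is obtained from the vector one by $m_c\to-m_c$. Terms
proportional to $\gamma^\mu$ that are even in $m_c$ cancel in Eq.~(\ref{slopes}),
so we drop them.

We assign Feynman parameters $\xi s$ and $\xi\bar s$, with $\bar s=1-s$, to the $b$ and
$c$ propagators and put $K=sp_b+\bar sp_c$. The remaining part of the vertex is
\be
\int_0^1\frac{{\rm d}s}{K^2}\Big(\frac{m^2}{K^2}\Big)^{u}
\Big\{I_1\big[m_bm_c\gamma^\mu-2s\,m_bp_c^\mu-2\bar s\,m_cp_b^\mu\big]
+I_2\,(sm_b+\bar sm_c)K^\mu\Big\}.
\ee
At $u=0$ one has $I_1=I_2=C_F\alpha_s/2\pi$. In general we need only the ratio
\be
\frac{I_2}{I_1}=\frac{2\int_0^1{\rm d}\xi\,\xi^{1-2u}(1-\xi)^u}
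{\int_0^1{\rm d}\xi\,\xi^{-2u}(1-\xi)^u}=\frac{2(1-2u)}{2-u}.
\label{I12}
\ee
With $v=2s-1$ we have $K^2/m^2=1+2vx+x^2-(1-v^2)x^2t$. Writing
$[f]=\frac12\int_{-1}^1{\rm d}v\,f\,(m^2/K^2)^{1+u}$, the contributions to the form factors are
\be
\begin{aligned}
&C_1=-C_1^5=I_1(1-x^2)[1],\qquad C_2=(I_2-2I_1)[1+vx],\qquad C_2^5=(I_2-2I_1)[v+x],\\
&C_3=2I_1[v+x]+I_2[v+v^2x],\qquad C_3^5=2I_1[1+vx]+I_2[v^2+vx].
\end{aligned}
\ee
To the required accuracy $[1]=1+x^2(1+u)(1+2u+2t)/3$, $[v]=-2(1+u)x/3$ and $[v^2]=1/3$.
At $x=0$ we read off $G_M-1=2I_1-I_2$ and $h\equiv-\ln\eta=I_2$. The $x^2$ terms,
simplified with Eq.~(\ref{I12}), give
\be
s_1=\Big(1-\frac u3\Big)h,\quad s_2=G_M-1+\Big(u-\frac13\Big)h,\quad
s_3=-\frac{1+u}{3}\,h,\quad s_4=G_M-1+\frac43h .
\label{si}
\ee
Multiplication by $u$ is equivalent to $-{\rm d}/{\rm d}\ln m^2$. Linearizing
Eq.~(\ref{kexact}), we arrive at
\be
k_L=G_M-1+\frac23h,\qquad
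k_T=3(G_M-1)+\frac43h-\frac23\frac{{\rm d}h}{{\rm d}\ln m^2}.
\label{kapp}
\ee

These relations are exact at one loop and for all terms $\alpha_s^n\beta_0^{n-1}$.
Below we use them with the full QCD values of $G_M$ and $h$. \emph{That step is an
approximation.} It can be tested on $s_4=F_2^a(0)/\eta$, where $F_2^a$ is the induced
pseudoscalar form factor given in Ref.~\cite{LSSS}. In an expansion in $\alpha_s/\pi$,
Eq.~(\ref{si}) reproduces exactly its two-loop term $-\frac{103}{108}C_FT_Fn_l$ and its
three-loop term $(\frac{851}{972}+\frac{7\pi^2}{81})C_FT_F^2n_l^2$. For the complete two-loop
coefficient of $s_4$ it gives $9.7$ instead of $13.0$, which is $25\%$ too low.

\section{Results}
\label{sec:res}

We take the masses of Ref.~\cite{BM}: $m_b=4.6$~GeV, $m_c=1.15$~GeV and $m_\tau=1.8$~GeV.
The same quark masses are used in Refs.~\cite{FH,FSS2}. Then $x=0.6$, $\delta=0.75$ and
$y=0.272212$. There are three massless flavors, and $b$ and $c$ loops are included.
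We expand in $a=\alpha_s^{(5)}(m_b)/\pi$ and also use
\be
\bar a=\alpha_s^{(5)}(m)/\pi=a+1.8017a^2+5.518a^3 .
\ee
Series are truncated after the third order.

\subsection{Third order input from $b\to X_ce\bar\nu_e$ decays}

Let $Q_0$ be the light-lepton rate and $Q_E$ its first moment in $E_l/m_b$, both in
units of $\Gamma_0$. Equation~(24) of Ref.~\cite{FSS2} lists the successive terms of
the $\delta$ expansion of their $a^3$ coefficients, evaluated at $\delta=0.75$:
\be
\begin{aligned}
Q_0^{(3)}&=-44.9615\,\big(1_{\delta^5}-0.527532_{\delta^6}+4.38372_{\delta^7}+\dots\big),\\
Q_E^{(3)}&=-16.8605\,\big(1_{\delta^6}-0.992521_{\delta^7}+5.56695_{\delta^8}+\dots\big).
\end{aligned}
\label{data}
\ee
The eight published terms of $Q_0^{(3)}$ sum to $-109.46$, and the tree-level value of
$Q_0$ is $0.631903$. With the lower orders from Ref.~\cite{BM},
\be
\Gamma(b\to X_ce\bar\nu_e)=0.6319\,\Gamma_0\,\big[1-1.777a-13.9a^2-173.2a^3\big].
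\label{Ge}
\ee

The individual terms in Eq.~(\ref{data}) fix $\eta$, $G_M$ and $B$ at third order.
The lepton energy is $E_l=(q_0+|\bs q|\cos\theta)/2$, where $\theta$ is the helicity
angle. For elastic transitions $q_0=m\Delta(1+xt)/m_b$ and $|\bs q|=m\Delta\,\phi/m_b$.
The $\cos\theta$ moment of $T_{\rm virt}$ is $2xt\phi^2f_\perp g_\perp$. The amplitudes
(\ref{amp}) give no vector-axial interference after the spin average. Integrating
over $t$, we find
\be
\frac{4Q_E}{\delta(2-\delta)}-Q_0=8\delta^5\Big(1-\frac\delta2\Big)^3
\big[xJ-x^2S+\cO(x^3)\big],\qquad J=\frac4{35}+\frac47\eta^2+\frac8{35}\eta G_M .
\label{sumrule}
\ee
Here $x^2S$ is the first $z$ moment of $T_{\rm real}$. With $\bar z=1-z$,
\be
S=\frac{64}{45}\int_0^1{\rm d}z\,\bar z^5\Big\{\Big(3z^2+2z\bar z+\frac57\bar z^2\Big)E
+\eta^2\Big[\Big(3z^2+2z\bar z+\frac{11}7\bar z^2\Big)E+6z^2B\Big]\Big\}.
\label{S}
\ee

We insert Eq.~(\ref{data}) into Eq.~(\ref{sumrule}) and match powers of $\delta$, using
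$\bar a=a+\delta\,(\frac{23}{12}a^2+\frac{29}{12}a^3)+\cO(\delta^2)$.
The $\delta^6$ terms give $J^{(3)}=5.683$. Together with the leading term of
Eq.~(\ref{lead}) and the known two-loop coefficients \cite{Cz,GMPS}, this yields
\be
\eta=1-\tfrac23\bar a-1.85267\,\bar a^2-11.103\,\bar a^3,\qquad
G_M=1+\tfrac23\bar a+6.92893\,\bar a^2+91.2\,\bar a^3 .
\label{etaG}
\ee
Both quantities have been computed directly at three loops \cite{AC,GMPS}. We extract
them only to have their values for the present flavor content. As a check,
Eq.~(\ref{lead}) predicts $-0.52753$ for the second term of $Q_0^{(3)}$, in
agreement with Eq.~(\ref{data}). The $\delta^7$ terms of Eq.~(\ref{sumrule}) read
\be
-320.549=-4J^{(3)}+4\Big(\frac{29}{12}J^{(1)}+\frac{23}{6}J^{(2)}\Big)-2S^{(3)} .
\ee
Since $J^{(1)}=-0.76190$ and $J^{(2)}=-0.80466$, we get $S^{(3)}=139.056$.

To interpret this number we need $E$ and the lower orders of $B$. Put $\ell=\ln(2\omega/m)$ and
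$\tilde a=\alpha_s^{(3)}(m)/\pi=\bar a-\frac7{12}\bar a^3+\cO(x^2)$.
The function $E$ follows from the three-loop kinetic mass \cite{kin}, through
$[\bar\Lambda(\mu)]_{\rm pert}=\frac43C_F\int_0^\mu E\,{\rm d}\omega$:
\be
E=\tilde a+(5.8152-4.5\,\ell)\,\tilde a^2+(24.267-60.337\,\ell+20.25\,\ell^2)\,\tilde a^3 .
\label{E}
\ee
The function $B$ is $c_F^2(\mu)$ times the spectral function of two chromomagnetic
fields on a Wilson line, where $c_F$ is the chromomagnetic Wilson coefficient.
At $\mu=2\omega$ this spectral function equals
$E\,[1-(\frac5{12}C_A+\frac16n_l)\alpha_s/\pi+\dots]$ \cite{BB}. Furthermore,
$c_F(m)=1+\frac{13}6\tilde a+\dots$ and
${\rm d}\ln c_F/{\rm d}\ln\mu=\frac32\alpha_s/\pi+\frac{21}8(\alpha_s/\pi)^2+\dots$ \cite{GMPS}.
These results determine $B$ up to one constant:
\be
B=\tilde a+(8.3985-1.5\,\ell)\,\tilde a^2+(B_3-33.641\,\ell+4.5\,\ell^2)\,\tilde a^3 .
\label{B}
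\ee
In Eq.~(\ref{S}) we may set $\ell=\ln(2\delta z)$, and the integrals are derivatives of
beta functions. They give $S^{(3)}=135.062+\frac{16}{315}B_3$, so that
\be
B_3=78.6 .
\ee
The $\cO(x^2)$ term of $D_{\rm real}$ is now completely known through $\cO(\alpha_s^3)$.

Next we need the shape of the spectrum. The mean $\langle t\rangle$ and the central
moments $\mu_n$ of $t$ are known through $a^2$ from Ref.~\cite{FH} and at $a^3$ from
Eq.~(25) of Ref.~\cite{FSS2}:
\be
\begin{aligned}
\langle t\rangle&=0.388413\,\big[1+0.1276a+0.4460a^2-5.34(30)a^3\big],\\
\mu_2&=0.0644722\,\big[1+0.1382a+0.9197a^2+3.52(33)a^3\big],\\
\mu_3&=0.0062043\,\big[1-0.2271a+1.097a^2+53.37(59)a^3\big],\\
\mu_4&=0.0088851\,\big[1+0.1677a+1.591a^2+15.24(35)a^3\big].
\end{aligned}
\label{mom}
\ee
Let $p_k(t)$ be the polynomials orthonormal with respect to the tree-level average
$\langle\,\cdot\,\rangle_0$. They obey $b_{k+1}p_{k+1}=(t-t_k)p_k-b_kp_{k-1}$, with $p_0=1$.
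The required integrals $\Phi_n=\int_0^1t^n\phi\,{\rm d}t$ follow from
\be
n\Phi_{n-1}-(1+x^2)\big(n+\tfrac32\big)\Phi_n+x^2(n+3)\Phi_{n+1}=-\delta_{n0},
\ee
which is obtained by integrating ${\rm d}(t^n\phi^3)/{\rm d}t$. Table~\ref{tab1} gives
$t_k$, $b_k$ and the averages $\langle p_k\rangle$ implied by Eq.~(\ref{mom}).

\begin{table}[t]
\centering\small
\begin{tabular}{|c|ll|rrr|rrr|}
\hline
$k$&$t_k$&$b_k$&$\langle p_k\rangle^{(1)}$&$\langle p_k\rangle^{(2)}$&$\langle p_k\rangle^{(3)}$
&$c_{k0}$&$c_{k1}$&$c_{k2}$\\ \hline
0&0.388413&--&0&0&0&1&0.09306&$-0.0197$\\
1&0.484645&0.253914&0.1952&0.682&$-8.17$&1.0337&0.1004&$-0.016$\\
2&0.495345&0.253142&0.0644&0.701&6.90&0.0978&0.0161&0.006\\
3&0.49776&0.25155&0.0313&0.532&8.61&$-0.2483$&$-0.0207$&0.009\\
4&--&0.2507&0.0073&0.184&3.97&0.0388&0.0018&$-0.001$\\ \hline
\end{tabular}
\caption{Recurrence coefficients of the polynomials $p_k$, coefficients of $a^n$ in
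$\langle p_k\rangle$, and the projections defined in Eq.~(\ref{proj}). In addition, $c_{03}=0.005$.}
\label{tab1}
\end{table}

\subsection{Decay $b\to X_c\tau\bar\nu_\tau$}

We write $\cR=\cR_{\rm tree}(1+r_1a+r_2a^2+r_3a^3)$ and evaluate the terms of
Eq.~(\ref{master}) in turn.

The weight $W$ depends on $\alpha_s$ only through $\zeta$. In terms of
$\hat a=\alpha_s^{(5)}(\sqrt{m_bm_c})/\pi$, the two-loop results of Ref.~\cite{Cz} give
\be
\ln(\eta_V/\eta_A)=\tfrac23\hat a+1.976\,\hat a^2+h_3\,\hat a^3 .
\ee
For equal masses, Eq.~(\ref{etaG}) gives the coefficients $2/3$, $2.075$ and $12.44$.
The first coefficient does not depend on the mass ratio, and the second changes by $5\%$.
The mass dependence of the third is not known. We use its equal-mass value and allow
for a change of about $30\%$, $h_3=12.44\pm4$. Then
\be
\varepsilon=\tfrac43a+8.384a^2+(70.1\pm8)a^3 .
\ee

We expand $W=\sum_j\varepsilon^jW_j$. For $j\ge1$,
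\be
W_0=w_T+w_L\frac{L_V+L_A}{T_V+T_A},\qquad
W_j=w_L\,\frac{(L_VT_A-L_AT_V)(-T_V)^{j-1}}{(T_V+T_A)^{j+1}} .
\ee
Projecting on the polynomials $p_k$, we have
\be
\frac{\langle W\rangle}{\cR_{\rm tree}}=\sum_{j,k}c_{kj}\,\varepsilon^j\langle p_k\rangle,
\qquad c_{kj}=\frac{\langle W_jp_k\rangle_0}{\langle W_0\rangle_0}.
\label{proj}
\ee
The $c_{kj}$ are one-dimensional integrals of tree-level functions. After the substitution
$t=1-(1-y)v^2$ the integrands are smooth and even in $v$, and we evaluate them
with the eight positive nodes of the 16-point Gauss rule. This rule gives
$\cR_{\rm tree}=0.22071$, which agrees with the closed-form result in all digits shown.
The $c_{kj}$ are listed in Table~\ref{tab1}. Summing Eq.~(\ref{proj}) over $k\le4$ gives
the first two rows of Table~\ref{tab2}.

We turn to the remainder. From Eqs.~(\ref{kapp}) and (\ref{etaG}),
\be
k_L=\tfrac{10}9a+10.31a^2+135.5a^3,\qquad k_T=\tfrac{26}9a+29.61a^2+400a^3 .
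\ee
Because $D$ is already $\cO(x^2)$, the QCD corrections to the denominator in
Eq.~(\ref{master}) can be taken from Eq.~(\ref{lead}). We keep the full $x$ dependence of
$\phi$ and $\lambda$. The relative contribution of $D$ to $\cR$ is then
\be
\frac{4}{1+3\eta^2}\Big\{0.02753\,k_L-(0.01439+0.0058\,\varepsilon)\,k_T
+10^{-3}\big[(1.88-4.6\,\varepsilon)\bar E-(3.48-2.0\,\varepsilon)\bar B\big]\Big\}.
\label{rem}
\ee
Terms of order $\varepsilon^2$, which are not displayed, add about $0.01$ to $r_3$.
The bars denote averages of Eqs.~(\ref{E}) and (\ref{B}) with the weights in Eq.~(\ref{Dr}).
They amount to $(\ell,\ell^2)\to(-1.19,\,1.9)$ in $E$ and $(-1.05,\,1.5)$ in $B$.
The coefficients in Eq.~(\ref{rem}) are small for three reasons: the factor $x^2$, the
zeros of $D$ at $t=0$ and $t=1$, and the fact that $L$ supplies only $21\%$ of the rate.

\begin{table}[t]
\centering
\begin{tabular}{|l|rrr|}
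\hline
&$r_1$&$r_2$&$r_3$\\ \hline
$\langle W_0\rangle$&0.2006&0.649&$-9.75$\\
$\langle W-W_0\rangle$&0.1241&0.772&6.35\\
$D_{\rm virt}$&$-0.0110$&$-0.176$&$-2.62$\\
$D_{\rm real}$&$-0.0016$&$-0.022$&$-0.32$\\ \hline
Sum&0.312&1.22&$-6.3$\\
Direct calculation \cite{BM}&0.315&1.24&--\\ \hline
\end{tabular}
\caption{Contributions to the perturbative coefficients of $\cR$.}
\label{tab2}
\end{table}

Table~\ref{tab2} collects the results. No radiative correction to the semitauonic
decay was used as input, so the first two columns test the method. The known $r_1$ is
reproduced to $0.003$. The known $r_2$ is reproduced to $0.02$, which is within its
rounding uncertainty of about $0.1$.

We estimate the error of $r_3$ from four sources.
\begin{enumerate}
\item \emph{Input moments.} The errors in Eq.~(\ref{mom}) change $r_3$ by $0.33$.
At second order, the truncation error that Ref.~\cite{FSS2} assigned to $\langle t\rangle$
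is a third of its actual distance from the result of Ref.~\cite{FH}. We therefore take $1.0$.
\item \emph{Polynomials with $k\ge5$.} Since
$\langle W_0^2\rangle_0/\langle W_0\rangle_0^2=2.1544$, Parseval's identity gives
$\sum_{k\ge5}c_{k0}^2=0.013$. The omitted part of $\langle W_0\rangle$ therefore
changes $r_3$ by at most $0.12\,\big[\sum_{k\ge5}(\langle p_k\rangle^{(3)})^2\big]^{1/2}$.
If this norm is no larger than the last known term, $\langle p_4\rangle^{(3)}\approx4$,
the error is $0.5$.
\item \emph{Mass dependence of $h_3$.} We have $\partial r_3/\partial h_3=0.186$, which gives $0.7$.
\item \emph{The remainder.} To cover both Eq.~(\ref{kapp}) and higher powers of $x$,
we take the whole of the $D_{\rm virt}$ entry, $2.6$, as the error. For comparison,
independent $25\%$ changes of $k_L$ and $k_T$, as suggested by the test in
Section~\ref{sec:k}, give $1.7$. At one loop, the deviation from the exact result is a
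quarter of the remainder.
\end{enumerate}
Adding these in quadrature, we obtain
\be
\cR=0.2207\,\big[1+0.315\,a+1.24\,a^2-(6.3\pm3.0)\,a^3\big],
\label{Rres}
\ee
where the first two coefficients are those of Ref.~\cite{BM}. Multiplying by
Eq.~(\ref{Ge}) gives the third order coefficient $-173.2-4.4-2.2-6.3$, that is,
\be
\Gamma(b\to X_c\tau\bar\nu_\tau)=0.1395\,\Gamma_0\,
\big[1-1.462\,a-13.2\,a^2-(186\pm3)\,a^3\big].
\label{Gres}
\ee

For $\alpha_s(m_b)=0.22$ the new term amounts to $-6.4(1)\%$ of the tree-level rate.
This is as large as the second order term, as is also the case for the electron
mode in the pole scheme. In the ratio, about $97\%$ of it cancels:
\be
\cR=0.2207\,\big[1+0.0221_{\alpha_s}+0.0061_{\alpha_s^2}-0.0022(10)_{\alpha_s^3}\big]=0.2264(2).
\ee
The error shown is that of the third order coefficient alone. A comparison with data
also requires short-distance masses, power corrections and QED effects.

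\section{Conclusions}
\label{sec:con}

We derived a relation between the semitauonic rate and the light-lepton $q^2$ spectrum
that holds to all orders in $\alpha_s$. The weight in this relation depends on the
coupling only through $\eta_V/\eta_A$. The remainder is $\cO(x^2)$, and its leading term is given by
Eqs.~(\ref{Dv}) and (\ref{Dr}). We determined the real emission part of this term through
$\cO(\alpha_s^3)$, and its virtual part at one loop and to all orders in the
large-$\beta_0$ limit.

With the published third order moments, the relation extends the predictions of
Refs.~\cite{BM,FH} for the total $b\to X_c\tau\bar\nu_\tau$ rate and for $\cR$ by one
order in $\alpha_s$. The results are Eqs.~(\ref{Rres}) and (\ref{Gres}). The third order
coefficient of the rate has an estimated accuracy of better than $2\%$. The third
order correction to $\cR$ is $-0.2(1)\%$, so the cancellation found at second order continues.

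These numbers are not the outcome of a complete three-loop calculation, and their
errors are estimates, not bounds. The largest error comes from the constants $s_i$.
Three of them, $s_1$, $s_2$ and $s_4$, are determined by the equal-mass form factors
computed in Ref.~\cite{FLSS}, so that error can be reduced with existing results.
The constant $s_3$ and the mass dependence of $h_3$ involve unequal masses.

\end{document}
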